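# Kähler-Based Inflationary Attractors from a Parabolic Shift Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $(N,p)$ attractors fit the ACT data through fractional Kähler potentials which contain a free exponent $p$ and admit no isometry along the inflaton direction. We derive the exponent from a symmetry, without leaving the Poincaré disk of T-model inflation. If the Kähler potential is invariant under a parabolic subgroup of $SU(1,1)$, inflation proceeds along a horocycle and $2/p$ is an integer. For any such Kähler potential with a stable valley, and any regular superpotential that yields a plateau approached from below, the spectral index at large $N_\star$ is generically $n_s\simeq1-3/(2N_\star)$ if CP is conserved and $n_s\simeq1-4/(3N_\star)$ if it is not. The minimal supergravity model has the same Kähler metric, superpotential and number of parameters as the T-model. We obtain its slow-roll predictions in closed form. For a quartic potential and $1\le N\le7$ they are $n_s\simeq0.974-0.971$ and $r\simeq0.005-0.017$.

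*PACS codes:* 98.80.Cq, 04.65.+e, 12.60.Jv
*Keywords:* Cosmology, Supersymmetric models, Supergravity

## 1 Introduction

A second-order pole in the kinetic term of the inflaton $\phi$ turns a chaotic potential $\phi^n$ into a plateau. The resulting $\alpha$ (or $N=3\alpha$) attractors [1], of which *T-Model Inflation* (TMI) is the standard example, predict the scalar spectral index

$$n_s\simeq1-2/N_\star, \tag{1.1}$$

where $N_\star$ counts the e-foldings after the pivot scale leaves the horizon. The pole reflects the $SU(1,1)/U(1)$ geometry of the field space. In *Supergravity* (SUGRA), a subgroup of $SU(1,1)$ also keeps the inflaton light [2].

For $N_\star=51-56$, Eq. (1.1) gives $0.961-0.964$. The P-ACT-LB-BK18 combination of the *Atacama Cosmology Telescope* (ACT) [3] requires instead

$$n_s=0.9743\pm0.0034\quad\text{and}\quad r\le0.038, \tag{1.2a}$$

where $r$ is the tensor-to-scalar ratio. A later combination, which includes SPT and DESI data, gives [4]

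$$n_s=0.9728\pm0.0029\quad\text{and}\quad r\le0.035. \tag{1.2b}$$

Errors are at 68% and upper limits at 95% *confidence level* (c.l.). Without DESI, Ref. [4] finds $n_s=0.9682\pm0.0032$, and the tension between these data sets is unresolved [5].

A pole of higher order raises $n_s$. Namely [6, 7],

$$\frac{N\dot\phi^2}{(1-\phi^2)^{p+2}}\quad\text{leads to}\quad n_s\simeq1-\frac{p+2}{(p+1)N_\star}. \tag{1.3}$$

Pallis [8] generated such poles from fractional Kähler potentials and embedded them in SUGRA, thereby defining the $(N,p)$ attractors; see also Ref. [9]. Kallosh and Linde obtained the same $n_s$ on the Poincaré disk, using potentials with singular derivatives at the boundary [10] or with an additional small scale [11], and also with non-minimal couplings to gravity [12]. In all these families the exponent is an input. Particular values of it arise in mutated hybrid inflation, in brane inflation and for special couplings to gravity [13]. Ref. [10] remarks, however, that poles of order other than two are not tied to any known symmetry.

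Here we identify such a symmetry. TMI uses a hyperbolic subgroup of $SU(1,1)$, whose orbits cross the boundary of the disk. We use a parabolic subgroup, whose orbits, the horocycles, are tangent to it. This has three consequences.

1. The ordinary T-model metric, restricted to the horocycle through the vacuum, is exactly the kinetic term of Eq. (1.3) with $p=1$.
2. For an arbitrary invariant Kähler potential with a stable valley and a regular superpotential, only $p=2/j$ with integer $j$ can occur. The generic values are $p=1$ with CP conservation and $p=2$ without it. They give $n_s\simeq0.973$ and $0.976$ for $N_\star=56$.
3. The minimal model, which we call *Parabolic TMI* (PTMI), fits Eqs. (1.2a) and (1.2b) with one parameter fewer than the $(N,p)$ attractors. Its Kähler potential has an exact shift symmetry, which theirs cannot have.

Several ingredients are borrowed. Selecting the Kähler frame by an isometry is the idea of Ref. [2]. The three types of isometry were distinguished for D-term inflation in Ref. [14]. The axionic direction of hyperbolic space has been used before, for instance for quadratic and natural inflation [15]. Kähler potentials of the form "logarithm plus linear term" occur in models with a gauged $R$ symmetry [16]. To our knowledge, the three results above are new.

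We present the mechanism in a non-linear sigma model in Sec. 2 and in SUGRA in Sec. 3. The inflationary dynamics is analyzed in Sec. 4 and compared with the data in Sec. 5. Sec. 6 contains our conclusions. We set the reduced Planck mass to unity. Dots denote cosmic-time derivatives, and field subscripts on functions denote partial derivatives.

## 2 non-SUSY Framework

We consider a complex scalar $\Phi$ with Kähler potential $K$ and Lagrangian

$$\mathcal L=\sqrt{-\mathfrak g}\left(-\tfrac12\mathcal R+K_{\Phi\Phi^*}\,\partial_\mu\Phi\,\partial^\mu\Phi^*-V\right). \tag{2.1}$$

We first show why the fractional potentials have no inflaton shift symmetry. All four choices in Ref. [8] have the form $K=N/f^p$, where $f$ is real and smooth near the pole and has a simple zero there. Then

$$K_{\Phi\Phi^*}=Np\left[(p+1)|f_\Phi|^2-ff_{\Phi\Phi^*}\right]/f^{p+2},$$

and the Gaussian curvature is

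$$-\frac{\partial_\Phi\partial_{\Phi^*}\ln K_{\Phi\Phi^*}}{K_{\Phi\Phi^*}}=-\frac{p+2}{p(p+1)N}\,f^p\,\big(1+O(f)\big). \tag{2.2}$$

It varies along the inflationary path. Since isometries preserve curvature, this path is not an orbit of any continuous symmetry of the kinetic term.

We therefore return to the disk $|\Phi|<1$ of TMI, with

$$K_0=-N\ln(1-|\Phi|^2)\quad\text{and}\quad K_{\Phi\Phi^*}=N/(1-|\Phi|^2)^2. \tag{2.3}$$

We introduce the half-plane coordinate

$$T=\frac{1+\Phi}{1-\Phi}=\sigma+i\chi,\quad\text{so that}\quad\sigma=\frac{1-|\Phi|^2}{|1-\Phi|^2}. \tag{2.4}$$

With $\phi=|\Phi|$ we have

$$K_{\Phi\Phi^*}|\dot\Phi|^2=\frac G2(\dot\sigma^2+\dot\chi^2),\qquad G=\frac N{2\sigma^2},\qquad y:=\frac1{1-\phi^2}=\frac{(\sigma+1)^2+\chi^2}{4\sigma}. \tag{2.5}$$

Up to conjugation, the disk has three one-parameter groups of isometries, with $a\in\mathbb R$:

$$\Phi\to e^{ia}\Phi\ \ \text{(elliptic)},\qquad T\to e^aT\ \ \text{(hyperbolic)},\qquad T\to T+ia\ \ \text{(parabolic)}. \tag{2.6}$$

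Elliptic orbits never approach the pole, and TMI runs along a hyperbolic orbit. To use the third group we take

$$V=\lambda^2|\Phi|^n+m^2(\sigma-1)^2. \tag{2.7}$$

The parabolic symmetry is exact for $\lambda=0$, so the hierarchy $\lambda\ll m$ is technically natural.

The field $\sigma$ has mass squared $4m^2/N$, whereas the Hubble rate obeys $H^2\lesssim\lambda^2/3$. Minimizing $V$ gives $\sigma-1\simeq n\lambda^2\phi^n/(4m^2y)$. For $m^2\gg\lambda^2\max(1,N)$ the motion is thus confined to $\sigma=1$. This is the circle $|\Phi-1/2|=1/2$, which passes through the vacuum and touches the boundary at $\Phi=1$.

On this circle Eq. (2.5) gives $\chi=2\phi/\sqrt{1-\phi^2}$, and hence

$$K_{\Phi\Phi^*}|\dot\Phi|^2=\frac{N\dot\chi^2}4=\frac{N\dot\phi^2}{(1-\phi^2)^3}\quad\text{and}\quad V=\lambda^2\phi^n. \tag{2.8}$$

This is Eq. (1.3) with $p=1$. The extra power comes from the tangency: near the boundary the field moves a long way sideways for a small change of $\phi$. In terms of the canonical inflaton $\widehat\phi=\sqrt{N/2}\,\chi$ we find

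$$V=\lambda^2\left(\frac{\widehat\phi^{\,2}}{\widehat\phi^{\,2}+2N}\right)^{n/2}. \tag{2.9}$$

For $n=2$ this is the well-known quadratic brane-inflation potential. Ref. [10] reproduces it on the disk by making $V$ a suitable function of $\ln T$. Here it follows from the monomial $|\Phi|^2$.

## 3 SUGRA Framework

Following Ref. [17], we add a stabilizer superfield $S$ and take a superpotential linear in it, as enforced by an $R$ symmetry. The F-term potential is

$$V_{\rm F}=e^K\left(K^{\alpha\bar\beta}D_\alpha W\,D_{\bar\beta}W^*-3|W|^2\right)\quad\text{with}\quad W=SF(\Phi), \tag{3.1}$$

where $D_\alpha W=W_\alpha+K_\alpha W$.

In Ref. [8] the factor $e^K$ is neutralized by a holomorphic term and its conjugate, chosen to cancel $N/f^p$ on the inflationary path. By Eq. (2.2), no shift symmetry enforces this cancellation. A relative mismatch $\delta$ multiplies $V$ by $\exp(\delta N/f^p)$. Since $\widehat\phi^{\,2}\simeq2N(p+1)/(pf^p)$ near the pole, the slow-roll parameter $\eta$ changes by $\delta p/(p+1)$. The predictions thus require $|\delta|\ll(p+2)/(2pN_\star)$, which is the usual $\eta$ problem.

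We demand instead that $K$ itself be invariant under $T\to T+ia$. Any two Kähler potentials for the metric in Eq. (2.3) differ by a harmonic function. One of them, $-N\ln\sigma$, is invariant, and a harmonic function of $\sigma$ alone is linear. The general invariant choice is therefore $-N\ln\sigma+b\sigma+\text{const}$. As in TMI, we require that $K$ and its gradient vanish at the vacuum $\Phi=0$. This fixes $b=N$ and leaves

$$K_{\rm P}=N(\sigma-1-\ln\sigma)=K_0+N\left(\ln(1-\Phi)+\frac{\Phi}{1-\Phi}+\text{c.c.}\right). \tag{3.2}$$

Other values $b>0$ are covered in Sec. 4.1 and give the same leading $n_s$. For comparison, TMI corresponds to $K_0+(N/2)\left(\ln(1-\Phi^2)+\text{c.c.}\right)$ [2].

PTMI is defined by

$$K=K_{\rm P}+N_{\rm st}\ln\left(1+|S|^2/N_{\rm st}\right)\quad\text{and}\quad F=\lambda\Phi^{n/2}, \tag{3.3}$$

with $n=2$ or $4$ and $0<N_{\rm st}<6$. The stabilizer term is that of Ref. [18]. At $S=0$ we obtain

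$$V=\lambda^2\phi^ne^{K_{\rm P}},\qquad U:=\ln V=N(\sigma-1-\ln\sigma)+\frac n2\ln\left(1-\frac1y\right)+\ln\lambda^2. \tag{3.4}$$

Since $K_{\rm P}\ge0$, with equality only at $\sigma=1$, the factor $e^{K_{\rm P}}$ takes over the role of the last term in Eq. (2.7).

We next check stability. At order $|S|^2$, the factors $e^K$, $K^{SS^*}$ and $|D_SW|^2$ contribute $1$, $2/N_{\rm st}$ and $2$ times $V|S|^2$, while the last term of Eq. (3.1) contributes $-3V|S|^2$. Including the $D_\Phi W$ term gives

$$m_S^2=V\left(2/N_{\rm st}+K^{\Phi\Phi^*}|U_\Phi|^2\right)\ge2V/N_{\rm st}\simeq6H^2/N_{\rm st}. \tag{3.5a}$$

Because $\ln|F|^2$ is harmonic, $U_{\sigma\sigma}+U_{\chi\chi}=2G$. Along the valley $U_\sigma=0$ the transverse mass is therefore

$$m_\sigma^2=V\left(2-U_{\chi\chi}/G\right)\simeq6H^2. \tag{3.5b}$$

The smallness of $U_{\chi\chi}/G$ is verified in Sec. 4.2.

Finally, the field cannot be trapped on its way to the vacuum. For $\Phi\neq0$, Eqs. (2.5) and (3.4) show that $V_\chi$ vanishes only at $\chi=0$. There $\phi=|\sigma-1|/(\sigma+1)$, and both $\phi$ and $K_{\rm P}$ grow with $|\sigma-1|$. Hence $\Phi=0$ is the only critical point of $V$.

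The energy density is non-increasing and $V\ge\lambda^2\phi^n$. Any homogeneous solution with $S=0$ and energy density below $\lambda^2$ thus stays in a compact part of phase space. By LaSalle's invariance principle it tends to the set of critical points, that is, to the supersymmetric Minkowski vacuum. The same argument applies to Eq. (2.7).

## 4 Inflation Analysis

Horocycles are not geodesics, so both components of $\Phi$ must be kept. We first derive the large-$N_\star$ predictions for general $K$ and $W$, and then solve PTMI at finite $N_\star$.

### 4.1 General Kähler potential and superpotential

We treat the two non-compact groups of Eq. (2.6) together. In the hyperbolic case we redefine $\sigma$ and $\chi$ by $T=e^{\chi-i\sigma}$, so that the symmetry always shifts $\chi$. The most general $K$ invariant under this shift and the $R$ symmetry is

$$K=k(\sigma)+z(\sigma)|S|^2+O(|S|^4). \tag{4.1}$$

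Its curvature need not be constant. At $S=0$ it gives $G=k_{\sigma\sigma}/2$ and $U=U_0(\sigma)+\ln|F|^2$, where $U_0=k-\ln z$. We assume that

- **(a)** $k$ and $z$ are real-analytic, $G$ and $z$ are positive, $S$ is stabilized at zero, and $U_0$ has a non-degenerate minimum at some $\sigma_0$;
- **(b)** $F$ is holomorphic and non-zero at the fixed point $\Phi=1$.

We trade $\chi$ for a variable $w$ which vanishes at the boundary and obeys $dw/d\chi=-w^\ell$:

$$\begin{aligned}\ell&=1:& w&=e^{-\chi},& 1-\Phi&=2w/(w+e^{-i\sigma})&&\text{(hyperbolic)},\\ \ell&=2:& w&=1/\chi,& 1-\Phi&=2w/\big(i+(1+\sigma)w\big)&&\text{(parabolic)}.\end{aligned} \tag{4.2}$$

By (b), $U$ is analytic in $(\sigma,w)$ near $(\sigma_0,0)$. By (a) and the implicit function theorem, $U_\sigma=0$ defines an analytic valley $\sigma_{\rm v}(w)$. The function $U_{\rm v}(w)=U(\sigma_{\rm v}(w),w)$ is then analytic too. Our last assumption is that

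- **(c)** the plateau is approached from below as $w\to0^+$.

Analyticity then implies

$$U_{\rm v}=U_{\rm v}(0)-c\,w^j+O(w^{j+1})\quad\text{with}\quad c>0\ \text{ and integer }\ j\ge1. \tag{4.3}$$

We now show the following. *Under (a)–(c), the exact equations for a flat Friedmann universe have a locally attracting trajectory on which $\epsilon=-\dot H/H^2$ behaves, for $N_\star\to\infty$, as*

$$\epsilon_\star=\frac{j^2c^2}{2G_0}\left(\frac{G_0}{jc\,(j+2\ell-2)N_\star}\right)^{s}\big(1+o(1)\big),\qquad s=\frac{2(j+\ell-1)}{j+2\ell-2}, \tag{4.4}$$

*where $G_0=G(\sigma_0)$.*

Let a prime denote the derivative with respect to the logarithm of the scale factor, and set $u=\sqrt G\,\sigma'$ and $v=\sqrt G\,\chi'$. Then $\epsilon=(u^2+v^2)/2$ and $H^2=V/(3-\epsilon)$. With no slow-roll approximation, the field equations read

$$\begin{aligned}\sigma'&=u/\sqrt G,& u'&=-Av-(3-\epsilon)\big(u+U_\sigma/\sqrt G\big),\\ w'&=-w^\ell v/\sqrt G,& v'&=Au-(3-\epsilon)\big(v-w^\ell U_w/\sqrt G\big),\end{aligned} \tag{4.5}$$

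where $A=v\,\partial_\sigma G^{-1/2}-u\,\partial_\chi G^{-1/2}$.

This system is analytic near the fixed point $(w,\sigma,u,v)=(0,\sigma_0,0,0)$. The eigenvalues of its linearization are $0$, $-3$ and the two roots of $\mu^2+3\mu+3U_{\sigma\sigma}/G_0=0$. By (a), both roots have negative real part.

We can thus apply the centre-manifold theorems [19], which were used for single-field $\alpha$ attractors in Ref. [20]. For such a fixed point they state the following.

- There is a local invariant curve tangent to the null eigenvector, with any prescribed finite number of derivatives.
- Solutions approach this curve exponentially fast as long as they stay near the fixed point.
- A trial curve with the same tangent, which solves the invariance equations up to $O(w^q)$ with $q\ge2$, differs from the invariant curve by $O(w^q)$.

As trial curve we take

$$\sigma=\sigma_{\rm v}(w),\qquad u=0,\qquad v=\frac{w^\ell}{\sqrt G}\frac{dU_{\rm v}}{dw}, \tag{4.6}$$

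and we set $q=j+2\ell-1\ge2$. On this curve the two brackets multiplying $3-\epsilon$ in Eq. (4.5) vanish, and $w'=O(w^q)$. The residuals of the $\sigma$ and $v$ equations are $w'\,d\sigma_{\rm v}/dw$ and $w'\,dv/dw$, both $O(w^q)$. The residual of the $u$ equation is $Av=O(w^{2j+2\ell-2})$, which is also $O(w^q)$ because $j\ge1$. In particular, the curve is tangent to the null eigenvector.

On the true invariant curve we therefore have

$$u=O(w^q),\qquad v=-\frac{jc}{\sqrt{G_0}}\,w^{j+\ell-1}\big(1+O(w)\big),\qquad w'=\frac{jc}{G_0}\,w^q\big(1+O(w)\big). \tag{4.7}$$

Integrating the last equation from $w_\star$ to a fixed small $w$ gives

$$N_\star=\frac{G_0\,w_\star^{1-q}}{jc\,(q-1)}\big(1+o(1)\big).$$

A finite number of later e-foldings does not affect this relation. Inserting it into $\epsilon=(u^2+v^2)/2$ proves Eq. (4.4). Since the curve is smooth, Eq. (4.7) may be differentiated. This gives $\epsilon_2:=\epsilon'/\epsilon\simeq s/N_\star$ and $\epsilon_2'\simeq s/N_\star^2$.

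We turn to the perturbations. The turning rate of the trajectory is $\Omega/H=|A+(\arctan(u/v))'|$, so Eq. (4.7) implies $\Omega^2/H^2=O(\epsilon)$. The transverse mass squared tends to $3H^2U_{\sigma\sigma}/G_0>0$. A massive transverse mode with a small turning rate changes the curvature spectrum by a relative amount $O(\Omega^2/H^2)$, with a coefficient that depends on its mass in Hubble units [21].

The single-field relations $n_s=1-2\epsilon-\epsilon_2$ and $r=16\epsilon$ thus hold at leading order. As $s>1$, the term $2\epsilon$ is subleading. For $n_s$ and its running $a_s$ we arrive at

$$n_s\simeq1-\frac s{N_\star},\qquad a_s\simeq-\frac s{N_\star^2},\qquad s=\begin{cases}2&\text{(hyperbolic)},\\ 2(j+1)/(j+2)&\text{(parabolic)}.\end{cases} \tag{4.8}$$

Hyperbolic symmetry always returns Eq. (1.1). Parabolic symmetry gives Eq. (1.3) with $p=2/j$. By Eq. (2.6) there is no other case, since conjugation in $SU(1,1)$ preserves the regularity required in (b).

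It remains to find $j$ in the parabolic case. Let $h_1$ and $h_2$ be the first two derivatives of $\ln F$ at $\Phi=1$. Eq. (4.2) gives $1-\Phi=-2iw+2(1+\sigma)w^2+O(w^3)$, and so

$$\ln|F|^2=\ln|F(1)|^2-4w\,{\rm Im}\,h_1-4w^2\,{\rm Re}\big[(1+\sigma)h_1+h_2\big]+O(w^3). \tag{4.9}$$

The linear term does not depend on $\sigma$. Hence $\sigma_{\rm v}-\sigma_0=O(w^2)$, and this shift enters $U_{\rm v}$ only at order $w^4$. Two generic cases follow.

*CP violated.* If ${\rm Im}\,h_1\ne0$, then $j=1$ and $c=4|{\rm Im}\,h_1|$. Condition (c) holds automatically at one end of the horocycle, which we select by the sign of $\chi$. We obtain

$$n_s\simeq1-\frac4{3N_\star}\quad\text{and}\quad r\simeq\frac{8(c^2G_0)^{1/3}}{(3N_\star)^{4/3}}. \tag{4.10a}$$

*CP conserved.* If $F$ has real coefficients, $U$ is even in $w$. Then $j=2$ whenever $c=4[(1+\sigma_0)h_1+h_2]$ is positive, and

$$n_s\simeq1-\frac3{2N_\star}\quad\text{and}\quad r\simeq\frac{\sqrt{2cG_0}}{N_\star^{3/2}}. \tag{4.10b}$$

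A negative value violates (c), while $j>2$ requires it to be tuned to zero. For $F=\lambda\Phi^{n/2}$ we have $h_1=-h_2=n/2$, so $c=2n\sigma_0>0$ for every $K$ satisfying (a).

Invariant corrections to $K$ and higher powers in $F$ therefore change $c$ and $G_0$ but not the leading $n_s$, as long as the model stays in the same case. The derivation of Eq. (4.4) used only analyticity in $(\sigma,w)$, the non-degenerate minimum and (c). It thus also covers Eq. (2.7), as well as symmetry-breaking terms in $K$ which are real-analytic at $\Phi=1$ and preserve these conditions.

### 4.2 The minimal model at finite $N_\star$

The corrections to Eq. (4.10b) begin at relative order $N_\star^{-1/2}$, so they matter at current precision. For PTMI they can be included in closed form. With $\gamma=n/(2N)$, Eqs. (2.5) and (3.4) give exactly

$$\frac{\sigma U_\sigma}N=(\sigma-1)(1+\rho)-\frac\gamma y,\qquad U_\chi=\frac{n\chi}{4\sigma y(y-1)},\qquad\rho:=\frac{\gamma}{2y(y-1)}. \tag{4.11}$$

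Also $\chi^2=4\sigma(y-1)-(\sigma-1)^2$, and on the valley the second term is at most $\rho/2$ times the first. Up to relative corrections $O(\rho)$, the valley is thus

$$\sigma=1+\gamma/y,\qquad\chi^2=4\sigma(y-1). \tag{4.12}$$

Inserting this into the slow-roll relations $\chi'=-U_\chi/G$ and $\epsilon=U_\chi^2/(2G)$, we find

$$y'=-\frac nN\,\frac{(y+\gamma)^2}{y(y^2+\gamma)},\qquad\epsilon=\frac{n^2(y+\gamma)}{4Ny^3(y-1)},\qquad\epsilon_2=|y'|\left(\frac3y+\frac1{y-1}-\frac1{y+\gamma}\right). \tag{4.13}$$

The first equation integrates to

$$N_\star=\frac Nn\big[I(y_\star)-I(y_{\rm f})\big],\qquad I(y)=\frac{(y-2\gamma)^2}2+\gamma(3\gamma+1)\ln(y+\gamma)+\frac{\gamma^2(\gamma+1)}{y+\gamma}, \tag{4.14}$$

where $y_{\rm f}$ is defined by $\epsilon(y_{\rm f})=1$. The observables, including the scalar amplitude $A_s$, are

$$n_s=1-2\epsilon_\star-\epsilon_{2\star},\qquad r=16\epsilon_\star,\qquad A_s=V_\star/(24\pi^2\epsilon_\star). \tag{4.15}$$

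The non-SUSY model of Eq. (2.8) obeys Eqs. (4.12)–(4.15) with $\gamma$ set to zero at fixed $n$ and $N$.

We now verify that the neglected terms are small on this solution, uniformly in $n$ and $N$. For $y\ge2$ the bracket in Eq. (4.13) is at least $3/y$ and at least $2/(y-1)$. Using also $y^2+\gamma\le y(y+\gamma)$ and $U_{\chi\chi}\simeq-(3-2/y)U_\chi/\chi$, we obtain

$$\rho\le\frac{\epsilon_2}8,\qquad\frac{\sigma'}\sigma\le\frac{\epsilon_2}3,\qquad\left(\frac{\chi'}\sigma\right)^2=\frac{4\epsilon}N\le(1+2\rho)\,\epsilon_2,\qquad\frac{|U_{\chi\chi}|}G\le\frac{3\epsilon_2}4. \tag{4.16}$$

The first bound justifies Eq. (4.12), and the last one Eq. (3.5b). The middle two control the friction and centrifugal terms in Eq. (4.5). These terms displace the field from the valley by

$$\delta\ln\sigma\simeq-\tfrac12\left[\sigma'/\sigma+\tfrac13(\chi'/\sigma)^2\right]=O(\epsilon_2).$$

The third bound also controls the turning rate, $\Omega^2/H^2\simeq4\epsilon/N$, and the curvature contribution $-4\epsilon H^2/N$ to the transverse mass squared. Geometrical destabilization [22] is therefore absent during slow roll, even for small $N$.

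Eq. (4.13) thus has the usual slow-roll accuracy, with relative errors $O(\epsilon_2)$. These accumulate to $O(\ln N_\star)$ e-foldings in Eq. (4.14). Unlike Eq. (4.4), this is a consistency check of the slow-roll approximation and not a rigorous error bound.

Two limits are instructive. For $y_\star\gg\max(1,\gamma)$ we have $y_\star^2\simeq2nN_\star/N$, and

$$n_s\simeq1-\frac3{2N_\star},\qquad r\simeq\frac{\sqrt{2nN}}{N_\star^{3/2}}. \tag{4.17a}$$

This agrees with Eq. (4.10b) for $c=2n$ and $G_0=N/2$. For $\sqrt\gamma\ll y_\star\ll\gamma$, which corresponds to $N\ll n/(16N_\star)$, we have $N_\star\simeq y_\star^4/(8\gamma^3)$, and

$$n_s\simeq1-\frac1{N_\star},\qquad r\simeq\frac{2N}{N_\star}. \tag{4.17b}$$

In this second limit $r$ is independent of $n$ too. Varying $N$ alone therefore sweeps the interval of $n_s$ that requires $1\le p<\infty$ in Eq. (1.3).

## 5 Numerical Results

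We adopt $N_\star=51$ for $n=2$ and $N_\star=56$ for $n=4$. These values lie in the ranges found in Ref. [8] for a reheat temperature of $10^9$ GeV. We fix $\lambda$ by $A_s=2.132\cdot10^{-9}$.

Table 1 is obtained by direct substitution in Eqs. (4.13)–(4.15). It involves no numerical integration or likelihood analysis. We list $y_{\rm f}$ and $y_\star$ so that the SUGRA entries can be checked. An offset of two e-foldings changes $n_s$ by about $10^{-3}$, which indicates the theoretical uncertainty.

| $n$ | $N$ | $y_{\rm f}$ | $y_\star$ | $\lambda/10^{-5}$ | $n_s$ | $r$ | $n_s$ (non-SUSY) | $r$ (non-SUSY) |
|---|---|---|---|---|---|---|---|---|
| 4 | 0.1 | 5.95 | 90.9 | 0.58 | 0.977 | 0.0011 | 0.973 | 0.0022 |
| 4 | 1 | 2.35 | 24.1 | 1.33 | 0.974 | 0.0051 | 0.972 | 0.0070 |
| 4 | 3 | 1.67 | 13.3 | 1.95 | 0.973 | 0.010 | 0.971 | 0.012 |
| 4 | 7 | 1.37 | 8.51 | 2.65 | 0.971 | 0.017 | 0.970 | 0.020 |
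| 4 | 20 | 1.16 | 4.99 | 4.01 | 0.969 | 0.033 | 0.968 | 0.035 |
| 2 | 0.1 | 3.70 | 58.0 | 0.56 | 0.974 | 0.0010 | 0.970 | 0.0018 |
| 2 | 1 | 1.62 | 15.8 | 1.24 | 0.971 | 0.0046 | 0.969 | 0.0058 |
| 2 | 3 | 1.26 | 8.80 | 1.80 | 0.970 | 0.0092 | 0.969 | 0.010 |
| 2 | 7 | 1.13 | 5.69 | 2.42 | 0.968 | 0.015 | 0.968 | 0.017 |

**Table 1:** Slow-roll predictions of PTMI, Eq. (3.3). The last two columns refer to the non-SUSY model of Eq. (2.8).

All entries lie within the 95% c.l. limits on $n_s$ and $r$ implied by Eq. (1.2a), although marginally for the largest $N$ at each $n$. With the same Kähler metric and superpotential, TMI gives $n_s\simeq0.964$ for $n=4$ and $0.961$ for $n=2$, outside these limits.

The quartic SUGRA model fits best. For $N=1$, $3$ and $7$ its $n_s$ lies in the 68% c.l. intervals of both Eqs. (1.2a) and (1.2b). These values of $N$ span the range $3\alpha=1,\dots,7$ motivated by extended supergravity [23]. In particular, $N=1$ reproduces the central value of Eq. (1.2a), and the no-scale value $N=3$ that of Eq. (1.2b). The running is small, $a_s\simeq-5\cdot10^{-4}$ at leading order.

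At fixed $n$ and $N_\star$, the $(N,p)$ attractors fill a region of the $n_s-r$ plane, whereas PTMI predicts a curve. A measurement of $r$ would therefore fix $N$ and turn $n_s$ into a test of the model. For $N\ge1$ we find $r\gtrsim0.004$, above the sensitivity $\delta r\simeq10^{-3}$ planned for LiteBIRD [24].

## 6 Conclusions

We showed that the higher-order kinetic poles favored by the ACT data follow from the geometry of TMI when the inflaton shift is a parabolic isometry. Under assumptions (a)–(c), Eq. (4.8) lists all the attractors protected by a non-compact one-parameter subgroup of $SU(1,1)$. The exponent of the $(N,p)$ attractors is then no longer free: generically $p=1$ with CP conservation and $p=2$ without it. The result does not depend on the form of the invariant Kähler potential, and it needs no unprotected cancellation in $e^K$.

The minimal realization, Eq. (3.3), differs from TMI only by a holomorphic term in $K$ and its conjugate. Its non-inflaton scalars are heavy during slow roll, and its potential at $S=0$ has no critical point other than the vacuum. Its predictions, given in Eqs. (4.13)–(4.15), agree with the data for $N$ of order unity.

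As in TMI, we have assumed the global symmetry of $K$ and the regularity of $W$ in the invariant frame. We have not derived them from string theory. A specific reheating sector, which would determine $N_\star$ more precisely, also remains to be constructed.
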